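\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\oK}{\overline{K}}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\bfs}{\boldsymbol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coeffs}{coeffs}

\begin{document}

\title[Obstruction polynomials from adjacent minors]
{Obstruction polynomials for irreducible smooth complete
intersections from adjacent minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von zur Gathen and Matera gave explicit degree bounds for
``obstruction'' polynomials, whose nonvanishing guarantees that a
sequence of forms defines a set-theoretic, ideal-theoretic, absolutely
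irreducible, or nonsingular complete intersection. We prove all four
bounds, over any field, by one short argument. Each obstruction
polynomial is the resultant of the forms, some adjacent maximal minors
of their Jacobian matrix, and some coordinates. A band matrix shows
that this resultant is nonzero.
\end{abstract}

\maketitle

\section{Introduction}
Let $f_1,\ldots,f_s$ be forms of degrees $d_1,\ldots,d_s$ in $n+1$
variables over a field $K$, with $s<n$. For general coefficients, they
define a nonsingular and absolutely irreducible complete intersection.
An \emph{obstruction polynomial} for such a property is a nonzero
polynomial in the coefficients that vanishes whenever the property
fails. Its degree measures how restrictive the word ``general'' is.

Put $\delta=d_1\cdots d_s$ and $\sigma=\sum_i(d_i-1)$, and assume that
$\sigma\ge1$. The main result of von zur Gathen and Matera \cite{GaMa}
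provides multihomogeneous obstruction polynomials for four properties,
with the following bounds on the degree in the coefficients of $f_i$.
\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{lll}
complete intersection & degree bound & in \cite{GaMa}\\ \hline
set-theoretic & $\delta/d_i$ & Theorem 3.2\\
ideal-theoretic & $\delta(\sigma/d_i+1)$ & Theorem 3.5\\
absolutely irreducible & $\sigma\delta(\sigma/d_i+2)$ & Theorem 4.5\\
nonsingular & $\sigma^{n-s}\delta(\sigma/d_i+n-s+1)$ & Theorem 4.2
\end{tabular}
\end{center}
We obtain all four from one formula with integer coefficients and one
lemma.

Section \ref{sec:notions} recalls the textbook facts that are used.
Section \ref{sec:main} contains the formula \eqref{eq:P}, the proof
that it is nonzero (Lemma \ref{lem:nonzero}), the four bounds (Theorem
\ref{th:main}), and the resulting estimates over finite fields
(Corollary \ref{cor:finite}). The comparison of different degree
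patterns in Section 5 of \cite{GaMa} is a separate topic, which is not
treated here.

In \cite{GaMa}, the first two polynomials are resultants. We take over
that construction, its degree count, and the use of the Jacobian
criterion. For the last two, the authors argue that the equations of
an incidence variety form a regular sequence, compute its class in the
Chow ring of a multiprojective space by the multihomogeneous B\'ezout
theorem, and compare mixed degrees under a projection. All three steps
disappear here. What remains is to choose Jacobian minors for which the
resultant is not identically zero. This does require an argument: the
choice made for nonsingularity in the arXiv version of \cite{GaMa} can
give the zero polynomial (Remark \ref{rem:choice}). For minors on
\emph{consecutive} columns, the argument comes down to the determinant
of a triangular matrix. It needs neither Bertini's theorem nor an
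example of a smooth complete intersection, and it is the same in every
characteristic.

For nonsingularity, the best obstruction polynomial is the
discriminant. Its exact degrees were found by Benoist \cite{Be}, using
dual varieties of toric varieties and, in positive characteristic, a
further study of projective duality. Derivations by intersection
theory are given in \cite{KaKeNe} and \cite{DiL}. These results are
sharper than the last line of the table and need considerably more
machinery. Bounds on the codimension of the sets of nonreduced and of
reducible systems are given in \cite{GiMaPePr}.

Special cases of our resultant occur in formulas for the discriminant:
see Bus\'e and Jouanolou \cite[Proposition 4.7]{BuJo} for $s=1$, and
Bus\'e and Nonkan\'e \cite[Corollary 2]{BuNo} for $(s,n)=(2,3)$. Our
choice of minors is suggested by the fact that the adjacent maximal
minors of a generic matrix define a complete intersection; see
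Ho\c{s}ten and Sullivant \cite[Proposition 3.1]{HoSu}. Specializing to
a band matrix is a classical device for determinantal ideals (see
\cite{BrVe}), and counting conditions point by point follows the usual
proof of Bertini's theorem. None of the results quoted in this
introduction is used in the proof.

\section{Notions and notations}\label{sec:notions}
Let $\oK$ be an algebraic closure of $K$ and $\Pp^n$ the projective
space over $\oK$, with coordinates $X=(X_0,\ldots,X_n)$. For a sequence
$\bfs f=(f_1,\ldots,f_s)$ of forms in $\oK[X]$, we write
$Z(\bfs f)\subseteq\Pp^n$ for its zero set. The columns of the Jacobian
matrix $(\partial f_i/\partial X_j)$ are numbered $0,\ldots,n$, and
$\Sigma(\bfs f)$ is the set of points of $Z(\bfs f)$ where this matrix
has rank less than $s$. Varieties may be reducible, and
$\dim\emptyset=-1$.

\subsection{Dimension and resultants}
\begin{fact}[{\cite[\S I.6]{Sh}}]\label{fact:dim}\leavevmode
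\begin{enumerate}
\item Intersecting a projective variety with the zero set of a form of
positive degree lowers its dimension by at most one.
\item If a closed cone $B\subseteq\oK^N$ meets an $m$-dimensional
linear subspace only in $0$, then $\dim B\le N-m$.
\item If all fibers of a morphism $W\to Y$ have dimension at most $m$,
where $m\ge0$, then $\dim W\le\dim Y+m$. The closure of the image of
$W$ under any morphism has dimension at most $\dim W$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S2]{Jo}; \cite[Chapter 3, Theorems 2.3 and
3.1]{CLO}}]\label{fact:res}
The resultant $\Res(g_0,\ldots,g_n)$ of $n+1$ forms in $X$ of
prescribed positive degrees $e_0,\ldots,e_n$ is an integer polynomial
in their coefficients, homogeneous of degree $\prod_{j\ne i}e_j$ in
those of $g_i$. For forms over $\oK$, possibly zero, it vanishes if and
only if they have a common zero in $\Pp^n$.
\end{fact}

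\subsection{Complete intersections}
We call $Z(\bfs f)$ a \emph{set-theoretic complete intersection} if it
has pure dimension $n-s$, and an \emph{ideal-theoretic} one if moreover
the ideal $(\bfs f)\subseteq\oK[X]$ is radical.

\begin{fact}\label{fact:ci}
Let $f_1,\ldots,f_s$ be forms of positive degrees $d_1,\ldots,d_s$,
with $s<n$ and $\dim Z(\bfs f)\le n-s$.
\begin{enumerate}
\item The sequence $\bfs f$ is regular, and $Z(\bfs f)$ has pure
dimension $n-s$.
\item If $\dim\Sigma(\bfs f)\le n-s-1$, then $(\bfs f)$ is radical, and
$Z(\bfs f)$ has degree $d_1\cdots d_s$ and singular locus
$\Sigma(\bfs f)$.
\item If $\dim\Sigma(\bfs f)\le n-s-2$, then $Z(\bfs f)$ is absolutely
irreducible.
\end{enumerate}
\end{fact}

These are the unmixedness theorem, the Jacobian form of Serre's
criterion for the Cohen--Macaulay ring $\oK[X]/(\bfs f)$, and
B\'ezout's theorem; see \cite[\S18.2 and Theorem 18.15]{Ei} and
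\cite[Theorem 18.3]{Ha}. In (3), the criterion says that the ring is a
product of normal domains. There is only one factor, because the ring
is graded with $\oK$ in degree zero.

\section{Absolutely irreducible and smooth complete intersections}
\label{sec:main}
The following data are fixed from now on:
\begin{equation}\label{eq:notation}
\begin{gathered}
0<s<n,\qquad d_1,\ldots,d_s\ge1\ \text{ with }\ d_1\ge2,\\
\delta=\prod_{1\le i\le s}d_i,\qquad
\sigma=\sum_{1\le i\le s}(d_i-1),\qquad
N=\sum_{1\le i\le s}\binom{d_i+n}{n}.
\end{gathered}
\end{equation}
We identify a sequence $\bfs f$ of forms of degrees $d_1,\ldots,d_s$,
zero forms allowed, with its coefficient vector in $\oK^N$. Let
$\bfs F=(F_1,\ldots,F_s)$ be the sequence with indeterminate
coefficients $\coeffs(\bfs F)$. The \emph{adjacent minors} of its
Jacobian matrix are
\[
J_l=\det\bigl(\partial F_i/\partial X_j\colon
1\le i\le s,\ l\le j\le l+s-1\bigr)\qquad(0\le l\le n-s).
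\]
Each $J_l$ is a form of degree $\sigma\ge1$ in $X$, and is linear in
the coefficients of each $F_i$. For $0\le k\le n-s+1$, we set
\begin{equation}\label{eq:P}
P_k=\Res(F_1,\ldots,F_s,\,J_0,\ldots,J_{k-1},\,X_{s+k},\ldots,X_n).
\end{equation}
There are $n+1$ arguments; no minor occurs for $k=0$, and no coordinate
for $k=n-s+1$. The polynomial $P_k$ has integer coefficients, and we
regard it as an element of $K[\coeffs(\bfs F)]$.

\subsection{Nonvanishing of the resultant}
\begin{lemma}\label{lem:nonzero}
Over any field $K$, we have $P_k\ne0$ for $0\le k\le n-s+1$.
\end{lemma}

\begin{proof}
The subspace $L=Z(X_{s+k},\ldots,X_n)$ of $\Pp^n$ is the union of the
cells
\[
C_r=\{(x_0:\cdots:x_{r-1}:1:0:\cdots:0)\}\cong\oK^r
\qquad(0\le r<s+k).
\]
By Fact \ref{fact:res}, the zero set of $P_k$ in $\oK^N$ is the union,
over $x\in L$, of the closed cones
\[
B_x=\{\bfs f\in\oK^N\colon \bfs f(x)=0,\
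J_l(\bfs f)(x)=0\text{ for }0\le l<k\}.
\]
It suffices to show that
\begin{equation}\label{eq:claim}
\dim B_x\le N-r-1\qquad\text{for }x\in C_r.
\end{equation}
Indeed, by Fact \ref{fact:dim}(3) each of the finitely many varieties
$\{(\bfs f,x)\colon x\in C_r,\ \bfs f\in B_x\}$ then has dimension less
than $N$, and their projections cannot cover $\oK^N$.

If $r<s$, the $s$ independent linear conditions $f_i(x)=0$ already give
\eqref{eq:claim}. So let $r\ge s$. To a vector
$(c,t)=(c_1,\ldots,c_s,t_0,\ldots,t_{r-s})\in\oK^{r+1}$ we assign the
sequence $\bfs f$ with
\[
f_i=X_r^{d_i-1}\Bigl(c_iX_r+\sum_{0\le h\le r-s}
t_h\,(X_{i-1+h}-x_{i-1+h}X_r)\Bigr)\qquad(1\le i\le s).
\]
All the indices $i-1+h$ are less than $r$, and $x_r=1$. Hence
$\bfs f(x)=c$, and columns $0,\ldots,r-1$ of the Jacobian matrix of
$\bfs f$ at $x$ form the $s\times r$ band matrix
\[
\begin{pmatrix}
t_0&t_1&\cdots&t_{r-s}&&&\\
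&t_0&t_1&\cdots&t_{r-s}&&\\
&&\ddots&\ddots&&\ddots&\\
&&&t_0&t_1&\cdots&t_{r-s}
\end{pmatrix}.
\]
If $t\ne0$, let $l$ be the least index with $t_l\ne0$. Then
$l\le r-s<k$, and columns $l,\ldots,l+s-1$ form an upper triangular
matrix with $t_l$ on the diagonal. Thus
$J_l(\bfs f)(x)=t_l^{\,s}\ne0$.

Consequently, $\bfs f\in B_x$ forces $(c,t)=0$. Since $0\in B_x$, the
linear map $(c,t)\mapsto\bfs f$ is injective, and its image is a
subspace of dimension $r+1$ that meets $B_x$ only in $0$. Now
\eqref{eq:claim} follows from Fact \ref{fact:dim}(2).
\end{proof}

\subsection{The four obstruction polynomials}
\begin{theorem}\label{th:main}
Let $K$ be any field, and use the notation \eqref{eq:notation}. Then
$P_0$, $P_1$, $P_2$ and $P_{n-s+1}$ are nonzero multihomogeneous
elements of $K[\coeffs(\bfs F)]$, whose degrees in the coefficients of
$F_i$ are, respectively,
\[
\frac{\delta}{d_i},\qquad
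\delta\Bigl(\frac{\sigma}{d_i}+1\Bigr),\qquad
\sigma\delta\Bigl(\frac{\sigma}{d_i}+2\Bigr),\qquad
\sigma^{n-s}\delta\Bigl(\frac{\sigma}{d_i}+n-s+1\Bigr).
\]
For any $\bfs f\in\oK^N$ and $0\le k\le n-s+1$ with $P_k(\bfs f)\ne0$,
the following hold.
\begin{itemize}
\item The sequence $\bfs f$ is regular, and $Z(\bfs f)$ is a
set-theoretic complete intersection of dimension $n-s$.
\item If $k\ge1$, then $(\bfs f)$ is radical, and $Z(\bfs f)$ is an
ideal-theoretic complete intersection of degree $\delta$.
\item If $k\ge2$, then $Z(\bfs f)$ is also absolutely irreducible.
\item If $k=n-s+1$, then $Z(\bfs f)$ is also nonsingular.
\end{itemize}
\end{theorem}

\begin{proof}
Since $n-s+1\ge2$, all four polynomials are defined, and they are
nonzero by Lemma \ref{lem:nonzero}. The product of the degrees of the
arguments in \eqref{eq:P} is $\delta\sigma^k$. The coefficients of
$F_i$ enter linearly in $F_i$ and in each of the $k$ minors. By Fact
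\ref{fact:res}, $P_k$ is therefore homogeneous in them, of degree
\begin{equation}\label{eq:degree}
\frac{\delta\sigma^k}{d_i}+k\,\frac{\delta\sigma^k}{\sigma}
=\sigma^{k-1}\delta\Bigl(\frac{\sigma}{d_i}+k\Bigr).
\end{equation}

Suppose that $P_k(\bfs f)\ne0$, so that the arguments in \eqref{eq:P},
specialized at $\bfs f$, have no common zero. Then $n-s+1$ forms cut
$Z(\bfs f)$ down to the empty set. The minors vanish on
$\Sigma(\bfs f)$, so the $n-s-k+1$ coordinates $X_{s+k},\ldots,X_n$
alone cut $\Sigma(\bfs f)$ down to the empty set. Fact
\ref{fact:dim}(1) yields
\[
\dim Z(\bfs f)\le n-s,\qquad \dim\Sigma(\bfs f)\le n-s-k.
\]
In particular, $\Sigma(\bfs f)$ is empty for $k=n-s+1$. All four
assertions now follow from Fact \ref{fact:ci}.
\end{proof}

\begin{remark}\label{rem:choice}
The choice of minors matters. Section 4.1 of the arXiv version of
\cite{GaMa} uses the column sets $\{1,\ldots,s-1,j\}$ for
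$s\le j\le n$. Take $s=2$, $n\ge4$ and $d_1,d_2\ge2$. These $n-1\ge3$
minors all lie in the ideal generated by $\partial F_1/\partial X_1$
and $\partial F_2/\partial X_1$. Hence they do not form a regular
sequence, contrary to Lemma 4.1 there. Moreover, the four forms $f_1$,
$f_2$, $\partial f_1/\partial X_1$, $\partial f_2/\partial X_1$ always
have a common zero in $\Pp^n$, so the resultant of $F_1$, $F_2$ and
these minors vanishes identically. The statement of Theorem 4.2 there
is correct, as Theorem \ref{th:main} shows. The journal version was not
consulted, and this remark makes no claim about it.
\end{remark}

\subsection{Complete intersections defined over $\fq$}
Let $\fq$ be a field with $q$ elements. We choose nonzero forms
$f_1,\ldots,f_s\in\fq[X]$ of degrees $d_1,\ldots,d_s$ independently and
uniformly at random. Taking each $f_i$ up to a scalar, as in
\cite{GaMa}, gives the same probabilities. The following are the bounds
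of Corollaries 3.7, 4.6 and 4.3 in that paper.

\begin{corollary}\label{cor:finite}
The probability that $Z(\bfs f)$ is an ideal-theoretic complete
intersection of dimension $n-s$ and degree $\delta$ is at least
$1-2s\sigma\delta/q$. The probabilities that it is in addition
absolutely irreducible, or nonsingular, are at least
\[
1-\frac{3s\sigma^2\delta}{q}
\qquad\text{and}\qquad
1-\frac{s(\sigma+n)\sigma^{n-s}\delta}{q},
\]
respectively.
\end{corollary}

\begin{proof}
By \eqref{eq:degree}, the nonzero polynomial $P_k$ has total degree at
most $e=s(\sigma+k)\sigma^{k-1}\delta$. It thus has at most $eq^{N-1}$
zeros in $\fq^N$; see \cite[Theorem 6.13]{LiNi}. Every sequence with
some $f_i=0$ is among these zeros, since the degrees
\eqref{eq:degree} are positive. Discarding such sequences therefore
does not increase the proportion of zeros, and $P_k(\bfs f)\ne0$ with
probability at least $1-e/q$. Now take $k=1$, $2$ and $n-s+1$, and use
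$\sigma\ge1$ and $n-s+1\le n$.
\end{proof}

\section{Open questions}
The construction suggests two questions that are not answered here.
\begin{itemize}
\item The discriminant divides $P_{n-s+1}$. The cofactor is determined
in \cite{BuJo} for $s=1$ and in \cite{BuNo} for $(s,n)=(2,3)$. What is
it in general?
\item Lemma \ref{lem:nonzero} does not exhibit a sequence $\bfs f$ with
$P_{n-s+1}(\bfs f)\ne0$. Is there a simple explicit one over $\oK$ for
every degree pattern and every characteristic?
\end{itemize}

\end{document}
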